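\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Large deviations with phase transitions in the fast dynamics]{Large deviations for multiscale weakly interacting particle systems with phase transitions in the fast dynamics}
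\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ weakly interacting diffusions in $\R^d$ whose external and interaction potentials both oscillate on a small scale $\epsilon$. The fast motion is then itself a mean field system, and it may have several stationary states, or phases. For generic potentials of arbitrary strength we prove the large deviations principle for the empirical measure as $N\to\infty$ and $\epsilon\to0$ together. All relative speeds are covered, apart from finitely many exponential rates. The rate function is the sum of a Dawson--G\"artner action whose coefficients switch with the phase, a cost for each change of phase, and a running cost for occupying an unstable phase. The running cost is the sum of the unstable eigenvalues multiplied by $\lim(N\epsilon^2)^{-1}$. The joint rate function of the slow and fast empirical measures is independent of the relative speed if and only if the phase is unique. In an explicit example the switching produces a first order dynamical phase transition.
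\end{abstract}

\maketitle

\section{Introduction}

This paper establishes the large deviations principle (LDP) for slow-fast particle systems in which the particles interact through their fast components as well as their slow ones. For $i=1,\dots,N$ and $t\in[0,T]$, let
\begin{equation}\label{eq:system}
dX^i_t=\Bigl[-\frac1\epsilon\nabla U_{\nu^N_t}(Y^i_t)+c(X^i_t,Y^i_t,\mu^N_t)\Bigr]dt+\sqrt2\,dB^i_t,
\qquad Y^i_t=X^i_t/\epsilon \bmod \mathbb{Z}^d .
\end{equation}
The $B^i$ are independent Brownian motions in $\R^d$. The slow and fast empirical measures and the mean field potential are
\[
\mu^N=\frac1N\sum_{i=1}^N\delta_{X^i},\qquad \nu^N_t=\frac1N\sum_{i=1}^N\delta_{Y^i_t},\qquad
U_\nu(y)=V(y)+\int_{\T^d}W(y,z)\,\nu(dz),
\]
and $\mu^N_t$ is the time $t$ marginal of $\mu^N$. We let $\epsilon=\epsilon(N)\to0$ as $N\to\infty$.

When $\epsilon=1$, the LDP for the empirical measure is due to Dawson and G\"artner \cite{DG}; see \cite{BDF} for the weak convergence proof and \cite{BW} for moderate deviations. For a single multiscale diffusion with small noise see \cite{DS}. Bezemek and Spiliopoulos obtained the large \cite{BS1} and moderate \cite{BS2} deviations principles in the joint limit, for coefficients that depend on the slow empirical measure only. In their setting the frozen fast process has one invariant measure, and the rate functions have the Dawson--G\"artner form with homogenized coefficients. They propose in \cite{BS2} to use such results to understand phase transitions, in the spirit of Dawson \cite{Daw}.

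The picture changes when the coefficients depend on $\nu^N$. The fast motion is then a mean field system on $\T^d$, and for strong interactions it can have several stationary states, which we call \emph{phases}. Each phase has its own effective diffusivity. For \eqref{eq:system} with $c=0$, Delgadino, Gvalani and Pavliotis \cite{DGP} computed the two iterated limits and showed that they need not agree; see also \cite{GP}. This model is singled out in the introduction and the conclusion of \cite{BS1}, where the effect of the phases on the large deviations in the joint limit is left open.

The nearest results do not cover this situation. Barr\'e, Bernardin, Ch\'etrite, Chopra and Mariani \cite{BBCCM} treat a related model by sending $N\to\infty$ first and then studying the $\Gamma$-limit of the rate function, assuming that the microscopic stationary state is unique. The papers \cite{LX,HLY} allow dependence on the law of the fast variable, but concern the limiting McKean--Vlasov equation. In \cite{YS} the fast variable is a common finite state environment. The joint long time limits in \cite{BGL,BuS} concern time averages of what is here the fast system alone.

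Our contributions are threefold. First, Theorem \ref{thm:main} gives the LDP with speed $N$ for the pair $(\mu^N,\nu^N)$, in every dimension and with no smallness or convexity assumption on $V$ and $W$. When $\epsilon$ is not exponentially small in $N$, the rate function is finite only if the fast path $\alpha$ is a step function with values in the set of phases, and then
\begin{equation}\label{eq:intro}
I(\mu,\alpha)=\mc S_\alpha(\mu)+\sum_{\text{jumps}}\V(\alpha_{t-},\alpha_t)+\theta\int_0^T\Lambda(\alpha_t)\,dt,
\qquad \theta=\lim_{N\to\infty}\frac1{N\epsilon^2}.
\end{equation}
Here $\mc S_\alpha$ is the homogenized action with the coefficients of the current phase, $\V$ is the quasipotential of the fast system \cite{DG2}, and $\Lambda(\rho)$ is the sum of the unstable eigenvalues at $\rho$. When $\epsilon$ is exponentially small, shallow phases disappear and the remaining jumps become cheaper according to an explicit finite procedure.

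Second, we answer the question left open in \cite{BS1}. The rate function is independent of the relation between $\epsilon$ and $N$ exactly when the phase is unique (Corollary \ref{cor:commute}). Otherwise it varies already on the polynomial scale $\epsilon\asymp N^{-1/2}$.

Third, the rate function of the slow empirical measure is in general an infimum of Dawson--G\"artner actions rather than a single one (Proposition \ref{prop:DG}). In Example \ref{ex:rotor} the rate function of the mean displacement is a parabola near its minimum, but further out it has corners and is not convex.

The main difficulty is that the fast system runs for a time $\epsilon^{-2}$, which may be arbitrarily large compared with $N$, and it has no uniform ergodicity. We avoid corrector expansions in the measure variable. Instead we multiply the corrected coordinate field of one phase by a factor that makes it exactly divergence free for the $N$-particle Gibbs measure (Proposition \ref{prop:homog}). This gives homogenization with no condition linking $\epsilon$ and $N$. We then show that the cost of a path of phases is unchanged by a class of drifts that is closed under the relevant changes of measure. This is why the costs in \eqref{eq:intro} add.

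Several tools are borrowed. We use the weak convergence approach \cite{DE} in the relative entropy form of \cite{Mar}, the Feynman--Kac bound of hydrodynamic limit theory \cite{KL}, the forward-backward decomposition of \cite{LZ}, and the doubled Poisson equation of \cite{BS2}. The embedded chain and its reduction follow \cite{FW,Sco}. For finite-dimensional diffusions, the sum of the unstable eigenvalues is known as the escape rate from a saddle \cite{Kif} and as a term in the expansion of the Fisher information \cite{DM}.

Section \ref{sec:notation} fixes the notation and assumptions, and Section \ref{sec:main} states the results. Section \ref{sec:form} gives the Dawson--G\"artner form and the example. Section \ref{sec:control} introduces the controlled system. Its ergodic properties, tightness and limit are the subjects of Sections \ref{sec:ergodic}, \ref{sec:tight} and \ref{sec:limit}. The two bounds are proved in Sections \ref{sec:lower} and \ref{sec:upper}, and Section \ref{sec:concl} lists what remains open. Appendix \ref{app} collects facts about the fast system on bounded time intervals.

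\section{Notation, Topologies, and Assumptions}\label{sec:notation}

Let $\mc X=C([0,T];\R^d)$, with coordinate process $\omega$. Spaces $\mc P(\cdot)$ of probability measures carry the weak topology. Fix an integer $m>d/2$ and let $\|\cdot\|$ be the norm of $H^{-m}(\T^d)$. It metrizes the compact space $\mc P(\T^d)$, whose closed balls we denote by $\Ball(\rho,r)$. We regard $\nu^N$ as an element of the Polish space
\[
\mc Y=L^1([0,T];\mc P(\T^d)),\qquad\text{with metric }\int_0^T\|\alpha_t-\alpha'_t\|\,dt .
\]
Constants $C$ do not depend on $N$, nor on the auxiliary parameters $\delta,r,n$ used in the proofs.

\begin{enumerate}[label=A\arabic*)]
\item $V$ and $W$ are smooth and $W(y,z)=W(z,y)$. The function $c:\R^d\times\T^d\times\mc P(\R^d)\to\R^d$ is bounded and continuous.
\item The initial positions are deterministic, $\mu^N_0\to\mu_{\rm in}$ and $\nu^N_0\to\nu_{\rm in}$.
\end{enumerate}

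Put $L_\nu=\Delta-\nabla U_\nu\cdot\nabla$. The fast McKean--Vlasov equation is $\partial_s\nu=L^*_\nu\nu$. A \emph{phase} is a stationary solution, that is, a probability measure $\rho\propto e^{-U_\rho}$. The phases are the critical points of the free energy
\[
F(\nu)=\int\nu\log\nu+\langle\nu,V\rangle+\tfrac12\langle\nu\otimes\nu,W\rangle .
\]
We write $\K$ for the set of phases and $\dist(\nu)=\inf_{\rho\in\K}\|\nu-\rho\|$. For $\rho\in\K$ and smooth $\psi$, integration by parts gives
\begin{equation}\label{eq:expand}
\begin{gathered}
\langle\nu,L_\nu\psi\rangle=\langle\nu-\rho,\mc A_\rho\psi\rangle-\langle\nu-\rho,\nabla(U_\nu-U_\rho)\cdot\nabla\psi\rangle,\\
\mc A_\rho\psi=L_\rho\psi+\int W(\cdot,z)L_\rho\psi(z)\,\rho(dz).
\end{gathered}
\end{equation}
The quadratic term is at most $C\|\nu-\rho\|^2\|\psi\|_{H^{m+1}}$ in absolute value.

Equip $H^1$ modulo constants with the inner product $\langle\rho,\nabla\phi\cdot\nabla\psi\rangle$. On this space $L_\rho$ is negative and self-adjoint with compact resolvent, and $\mc A_\rho-L_\rho$ is bounded, symmetric and smoothing. Hence $\mc A_\rho$ has an orthonormal basis of smooth eigenfunctions, with real eigenvalues tending to $-\infty$. Let
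\[
\Lambda(\rho)=\text{the sum of the positive eigenvalues of $\mc A_\rho$, with multiplicity.}
\]

\begin{enumerate}[label=A\arabic*)]\setcounter{enumi}{2}
\item For every $\rho\in\K$, zero is not an eigenvalue of $\mc A_\rho$.
\item $\epsilon\to0$, and the limits $\theta=\lim(N\epsilon^2)^{-1}$ and $\kappa=\lim N^{-1}\log\epsilon^{-2}$ exist in $[0,\infty]$.
\end{enumerate}

A phase is \emph{stable} if $\Lambda(\rho)=0$. Note that $\kappa>0$ forces $\theta=\infty$.

\begin{lemma}\label{lem:morse}
The set $\K$ is finite, and $C^{-1}\dist(\nu)\le\|L_\nu^*\nu\|_{H^{-m-2}}\le C\dist(\nu)$ on $\mc P(\T^d)$.
\end{lemma}
\begin{proof}
As a map between the mean zero subspaces of $H^{-m}$ and $H^{-m-2}$, the operator $\mc A^*_\rho$ is a compact perturbation of $\Delta$. By A3) it is therefore an isomorphism. Now \eqref{eq:expand} gives the upper bound, and it gives $\|L^*_\nu\nu\|_{H^{-m-2}}\ge C^{-1}\|\nu-\rho\|$ for $\nu$ near $\rho$. Thus the zeros of the continuous map $\nu\mapsto L^*_\nu\nu$ are isolated, and compactness concludes the proof.
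\end{proof}

For $\rho\in\K$ let $\Phi_\rho:\T^d\to\R^d$ solve the cell problem $L_\rho\Phi_\rho=\nabla U_\rho$. Let $G_\rho=\mathrm{Id}+\nabla\Phi_\rho$ be the Jacobian matrix of $y+\Phi_\rho(y)$. Each row $g$ of $G_\rho$ satisfies $\dv(e^{-U_\rho}g)=0$. The effective coefficients of the phase are
\[
D_\rho=\int G_\rho G_\rho^\top\,d\rho,\qquad \bar c_\rho(x,\vartheta)=\int G_\rho(y)\,c(x,y,\vartheta)\,\rho(dy).
\]
Jensen's inequality gives $D_\rho\ge(\min\rho)\,\mathrm{Id}$, so $D_\rho$ is positive definite.

\section{Main Results}\label{sec:main}

A \emph{phase path} is a function $\alpha$ that equals $\rho_k\in\K$ on $[t_k,t_{k+1})$, where $0=t_0<\dots<t_{p+1}=T$ and consecutive values differ. We define three costs for such a path.

Let $\mc D_\alpha$ be the set of $\mu\in\mc P(\mc X)$ with $\mu_0=\mu_{\rm in}$ for which there is an adapted $\beta\in L^2(dt\otimes\mu)$ such that $\omega_t-\omega_0-\int_0^t\beta_s\,ds$ is a $\mu$-martingale with bracket $2\int_0^tD_{\alpha_s}ds$. We call $\beta$ the drift of $\mu$. The \emph{slow action} is
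\begin{equation}\label{eq:S}
\mc S_\alpha(\mu)=\frac14\E^\mu\int_0^T\bigl|D_{\alpha_t}^{-1/2}\bigl(\beta_t-\bar c_{\alpha_t}(\omega_t,\mu_t)\bigr)\bigr|^2dt
\end{equation}
for $\mu\in\mc D_\alpha$, and $\mc S_\alpha(\mu)=\infty$ otherwise.

For $\gamma\in C([0,S];\mc P(\T^d))$, let $\mc I_S(\gamma)$ be the infimum of $\frac14\E\int_0^S|v_s|^2ds$ over all weak solutions of
\begin{equation}\label{eq:fastcontrol}
dY_s=[-\nabla U_{\gamma_s}(Y_s)+v_s]\,ds+\sqrt2\,dB_s
\end{equation}
with adapted $v$ such that $Y_s$ has law $\gamma_s$ for all $s$. The \emph{quasipotential} is
\[
\V(\nu,\rho)=\inf\{\mc I_S(\gamma):S>0,\ \gamma_0=\nu,\ \gamma_S=\rho\},\qquad\nu\in\mc P(\T^d),\ \rho\in\K .
\]
It is finite by Lemma \ref{lem:V}. We use an extra symbol $*$ for the initial state, with $\V(*,\rho)=\V(\nu_{\rm in},\rho)$.

\begin{defi}\label{def:reduce}
Start from $E=\K$ and $R=\V$. Define the depth of $\sigma\in E$ by $h(\sigma)=\min_{\rho\in E\setminus\{\sigma\}}R(\sigma,\rho)$, with $\min\emptyset=\infty$. As long as $\min_Eh<\kappa$, repeat the following step. Among the minimizers of $h$, take the one with the largest free energy and call it $\sigma$. For distinct $\rho\in(E\setminus\{\sigma\})\cup\{*\}$ and $\rho'\in E\setminus\{\sigma\}$, replace $R(\rho,\rho')$ by
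\begin{equation}\label{eq:update}
\min\{R(\rho,\rho'),\ R(\rho,\sigma)+R(\sigma,\rho')-h(\sigma)\}.
\end{equation}
Then delete $\sigma$ from $E$ and recompute the depths.

Call the outcome $(\K_\kappa,R_\kappa)$. For $\rho,\rho'\in\K_\kappa$ define the \emph{jump costs}
\[
\V_\kappa(\rho,\rho')=\min\sum_{j=1}^{l}\bigl(R_\kappa(\sigma_{j-1},\sigma_j)-\kappa\bigr),\qquad
\V_\kappa(*,\rho')=\min_{\rho\in\K_\kappa}\bigl\{R_\kappa(*,\rho)+\V_\kappa(\rho,\rho')\bigr\}.
\]
The first minimum is over sequences $\rho=\sigma_0,\dots,\sigma_l=\rho'$ of distinct elements of $\K_\kappa$, with $l\ge0$.
\end{defi}

If $\kappa=0$ nothing is deleted, so $\K_0=\K$, and $\V_0=\V$ by the triangle inequality. For $\kappa>0$ we rule out ties.
\begin{enumerate}[label=A\arabic*)]\setcounter{enumi}{4}
\item If $\kappa>0$, distinct phases have distinct free energies. If $0<\kappa<\infty$, the procedure ends with $\min_Eh>\kappa$.
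\end{enumerate}
The second condition excludes finitely many values of $\kappa$.

For a phase path with values in $\K_\kappa$, set $\rho_{-1}=*$ and
\begin{equation}\label{eq:J}
J(\alpha)=\sum_{k=0}^p\V_\kappa(\rho_{k-1},\rho_k)+\theta\int_0^T\Lambda(\alpha_t)\,dt,\qquad I(\mu,\alpha)=\mc S_\alpha(\mu)+J(\alpha),
\end{equation}
with $\infty\cdot0=0$. For every other $\alpha\in\mc Y$ set $J(\alpha)=I(\mu,\alpha)=\infty$.

\begin{thm}\label{thm:main}
Assume A1)--A5). Then $(\mu^N,\nu^N)$ satisfies the large deviations principle on $\mc P(\mc X)\times\mc Y$ with speed $N$ and good rate function $I$.
\end{thm}

There are five regimes.
\begin{center}
\begin{tabular}{l|l|l|l}
regime & phases that can be occupied & jump cost & running cost\\\hline
$\theta=0$ & all & $\V$ & $0$\\
$0<\theta<\infty$ & all & $\V$ & $\theta\Lambda$\\
$\theta=\infty$, $\kappa=0$ & the stable phases & $\V$ & $0$\\
$0<\kappa<\infty$ & the stable phases in $\K_\kappa$ & $\V_\kappa$ & $0$\\
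$\kappa=\infty$ & the minimizer of $F$ & no jumps & $0$
\end{tabular}
\end{center}
For the last line, see the proof of Lemma \ref{lem:trace}.

\begin{corollary}\label{cor:commute}
Assume A1)--A3).
\begin{enumerate}[label=(\roman*)]
\item If $\K=\{\rho\}$, the LDP holds for every sequence $\epsilon(N)\to0$ with the same rate function. It equals $\mc S_\alpha(\mu)$ if $\alpha\equiv\rho$, and is infinite otherwise.
\item If $|\K|\ge2$, different values of $\theta\in[0,\infty)$ give different rate functions. If the matrices $D_\rho$ are pairwise distinct, this is already true of the rate function of $\mu^N$ alone.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Assumption A5) holds trivially. Taking $\theta=1$ and using $\inf I=0$ shows that $\V(*,\rho)=\Lambda(\rho)=0$. Every subsequence has a further subsequence that satisfies A4), and the rate function is the same along all of them.

(ii) By \eqref{eq:dissip}, every solution of the fast McKean--Vlasov equation accumulates at a phase. If all phases were stable, Lemma \ref{lem:stable} would make their basins of attraction a partition of the connected space $\mc P(\T^d)$ into at least two nonempty open sets. So some $\rho$ has $\Lambda(\rho)>0$. Let $\alpha\equiv\rho$, and let $\mu\in\mc D_\alpha$ have zero drift. Then $I(\mu,\alpha)$ is finite and strictly increasing in $\theta$. If the $D_\rho$ are distinct, the quadratic variation of $\mu$ determines $\alpha$, so $\inf_{\alpha'}I(\mu,\alpha')=I(\mu,\alpha)$.
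\end{proof}

\begin{remark}
The assumptions on the potentials are generic for every $W$. Assumption A3) says that $V$ is a regular value of $\rho\mapsto-\log\rho-\int W(\cdot,z)\rho(dz)$, taken modulo constants. This map is Fredholm of index zero, so the Sard--Smale theorem applies. Adding $a\phi$ to $V$ changes the free energy of the phase $\rho$ by $a\langle\rho,\phi\rangle+O(a^2)$, so ties can also be removed by a small perturbation.
\end{remark}

\section{On the form of the rate function}\label{sec:form}

\subsection{The Dawson--G\"artner form}
Put $\bar L_{\rho,\vartheta}\phi=D_\rho:\nabla^2\phi+\bar c_\rho(\cdot,\vartheta)\cdot\nabla\phi$.

\begin{proposition}\label{prop:DG}
Under A1)--A5), the flow $(\mu^N_t)_{t\le T}$ satisfies the LDP on $C([0,T];\mc P(\R^d))$ with speed $N$ and good rate function
\[
\inf_{\alpha}\biggl\{J(\alpha)+\frac14\int_0^T\sup_{\phi\in C_c^\infty(\R^d)}
\frac{|\langle\dot\vartheta_t-\bar L^*_{\alpha_t,\vartheta_t}\vartheta_t,\phi\rangle|^2}{\langle\vartheta_t,\nabla\phi\cdot D_{\alpha_t}\nabla\phi\rangle}\,dt\biggr\}
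\]
if $\vartheta_0=\mu_{\rm in}$ and $\vartheta$ is absolutely continuous in the sense of \cite[Definition 4.1]{DG}, and $\infty$ otherwise. The infimum is over phase paths, and $0/0=0$.
\end{proposition}
\begin{proof}
By the contraction principle it suffices to show that the integral term is the infimum of $\mc S_\alpha(\mu)$ over $\mu$ with marginals $\vartheta$. Given such a $\mu\in\mc D_\alpha$, let $g_t(x)=\E^\mu[\beta_t-\bar c_{\alpha_t}\mid\omega_t=x]$. It\^o's formula gives
\begin{equation}\label{eq:FP}
\dot\vartheta_t-\bar L^*_{\alpha_t,\vartheta_t}\vartheta_t=-\dv(\vartheta_tg_t).
\end{equation}
By the Cauchy--Schwarz and Jensen inequalities, the integral term is at most $\mc S_\alpha(\mu)$.

Conversely, if the integral term is finite, the Riesz theorem gives a solution $g$ of \eqref{eq:FP} for which $\frac14\int_0^T\langle\vartheta_t,|D_{\alpha_t}^{-1/2}g_t|^2\rangle dt$ is at most that term. The superposition principle \cite[Theorem 2.5]{Tre} says that a weakly continuous probability solution of a Fokker--Planck equation, with coefficients integrable against $\vartheta_t\,dt$, is the flow of marginals of a solution of the corresponding martingale problem. This provides $\mu\in\mc D_\alpha$ with drift $\bar c_{\alpha_t}+g_t$.
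\end{proof}

\subsection{Example: a dynamical phase transition}
\begin{example}\label{ex:rotor}
Let $d=1$, $V=0$, $c=0$ and $W(y,z)=-K\cos(2\pi y)\cos(2\pi z)$ with $K>2$. Put $Z(q)=\int_0^1e^{q\cos2\pi y}dy$, and let $q$ be the positive root of $q=K(\log Z)'(q)$. Define
\[
\rho_\pm=\frac{e^{\pm q\cos2\pi y}}{Z(q)},\qquad D=Z(q)^{-2}<1,\qquad\lambda=2\pi^2(K-2),\qquad\Gamma=\log Z(q)-\frac{q^2}{2K}>0 .
\]
Suppose that $\nu_{\rm in}=\rho_+$ and $\kappa=0$. Then the mean displacement $\frac1N\sum_i(X^i_T-X^i_0)$ satisfies the LDP with rate function
\begin{equation}\label{eq:example}
x\mapsto\min\biggl\{\frac{x^2}{4DT},\ \ \Gamma+\min_{0\le t\le T}\Bigl[\theta\lambda t+\frac{x^2}{4(DT+(1-D)t)}\Bigr]\biggr\}.
\end{equation}
For $\theta=\infty$ this is a parabola. For $\theta<\infty$ the second branch is smaller when $|x|$ is large, and the branches meet at an angle, so the rate function is not convex. Beyond the corner the particles leave their ordered phase and travel in the uniform phase, where they are more mobile.
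\end{example}
\begin{proof}
The function $(\log Z)'$ is a ratio of modified Bessel functions. It is odd, bounded and strictly concave on $(0,\infty)$, with slope $1/2$ at zero. So the phases are $\rho_\pm$ and the uniform measure $\rho_\circ$. The phases $\rho_\pm$ are nondegenerate and stable because $K(\log Z)''(q)<1$. Fourier modes diagonalize $\mc A_{\rho_\circ}$. The mode $\cos2\pi y$ has eigenvalue $\lambda$ and the others have negative eigenvalues. In one dimension $D_\rho=(\int e^{U_\rho}\int e^{-U_\rho})^{-1}$, so $D_{\rho_\pm}=D$ and $D_{\rho_\circ}=1$.

There are measures arbitrarily close to $\rho_\circ$ with smaller free energy. The free energy decreases along the flow and is lower semicontinuous, so by \eqref{eq:dissip} their trajectories accumulate at $\rho_+$ or $\rho_-$. Continuity of $\V$ and the symmetry $y\mapsto y+\frac12$ give $\V(\rho_\circ,\rho_\pm)=0$. By \eqref{eq:balance}, $\V(\rho_\pm,\rho_\circ)=F(\rho_\circ)-F(\rho_\pm)=\Gamma$.

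The least value of $J$ among paths that spend time $t>0$ at $\rho_\circ$ is therefore $\Gamma+\theta\lambda t$. By Cauchy--Schwarz, the least value of $\mc S_\alpha$ with mean displacement $x$ is $x^2/(4\int_0^TD_{\alpha_t}dt)$. By Lemma \ref{lem:holder}, truncating the displacement gives exponentially good continuous approximations, and they converge uniformly on level sets of $I$. The extended contraction principle \cite[Theorem 4.2.23]{DZ} gives \eqref{eq:example}.
\end{proof}

\section{Overview of the approach and formulation of the Controlled System}\label{sec:control}

We work with a class of drifts that is closed under the changes of measure we need. A bounded function $f(t,\omega,y,\mu)$ on $[0,T]\times\mc X\times\T^d\times\mc P(\mc X)$ is \emph{regular} if $[0,T]$ splits into finitely many intervals, on each of which $f$ is the restriction of a jointly continuous function. An \emph{admissible drift} is a regular $\R^d$-valued function $b$ whose value at time $t$ depends on $(\omega,\mu)$ only through their restrictions to $[0,t]$.

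Let $P^b$ be the law of \eqref{eq:system} on the canonical space, with $c$ replaced by $b^i_t=b(t,X^i,Y^i_t,\mu^N)$. It exists and is unique by Girsanov's theorem. When convenient we continue the system after time $T$ with $b=0$. Let $\mc S^b_\alpha$ be given by \eqref{eq:S} with $\bar c$ replaced by
\[
\bar b_t=\int G_{\alpha_t}(y)\,b(t,\omega,y,\mu)\,\alpha_t(dy),
\]
and let $I^b=\mc S^b_\alpha+J$.

Suppose $Q$ has finite relative entropy $\Ent(Q|P^0)$. By F\"ollmer's theorem (see \cite{Leo}) there is an adapted control $u$ such that, with $Q$-Brownian motions $B^i$,
\begin{equation}\label{eq:controlled}
dX^i_t=\bigl[-\epsilon^{-1}\nabla U_{\nu^N_t}(Y^i_t)+u^i_t\bigr]dt+\sqrt2\,dB^i_t ,
\end{equation}
and
\begin{equation}\label{eq:entropy}
\frac1N\Ent(Q|P^b)=\frac14\|u-b\|_Q^2,\qquad\text{where }\|v\|_Q^2=\E^Q\frac1N\sum_{i=1}^N\int_0^T|v^i_t|^2dt .
\end{equation}
We write $(\cdot,\cdot)_Q$ for the corresponding inner product. By the chain rule, the part of this cost coming from $[s,t]$ is $N^{-1}$ times the mean relative entropy of the conditional laws on $[s,t]$ given $\F_s$. We also use the inequalities
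\begin{equation}\label{eq:entineq}
\E^Qf\le\Ent(Q|P)+\log\E^Pe^f,\qquad Q(A)\log\frac1{P(A)}\le\Ent(Q|P)+\log2 .
\end{equation}

A sequence $Q^N$, possibly indexed by a subsequence, is \emph{tame} if $\|u\|_{Q^N}$ is bounded. Convergence of $\mu^N$ or $\nu^N$ to a point always means convergence in $Q^N$-probability. The following criterion is standard; compare \cite{Mar}.

\begin{lemma}\label{lem:criterion}
Let $b$ be admissible and $x\in\mc P(\mc X)\times\mc Y$.
\begin{enumerate}[label=(\alph*)]
\item If $(\mu^N,\nu^N)$ is tight under every tame sequence, then it is exponentially tight under $P^b$.
\item Suppose $\liminf\frac1N\Ent(Q^N|P^b)\ge I^b(x)$ for every tame sequence under which $(\mu^N,\nu^N)\to x$. Then
$\inf_{O\ni x}\limsup\frac1N\log P^b((\mu^N,\nu^N)\in O)\le-I^b(x)$, where $O$ ranges over open sets.
\item If $(\mu^N,\nu^N)\to x$ under $Q^N$ and $O\ni x$ is open, then
$\liminf\frac1N\log P^b((\mu^N,\nu^N)\in O)\ge-\limsup\frac1N\Ent(Q^N|P^b)$. The same holds for $\nu^N$ alone.
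\end{enumerate}
\end{lemma}
\begin{proof}
Conditioning $P^b$ on an event $A$ gives a law with relative entropy $-\log P^b(A)$. Fix a dense sequence in the state space. If exponential tightness fails, then by \cite[Lemma 3.3]{FK} there are $r,L>0$ and $N_k\uparrow\infty$ such that the complement of the $r$-balls around the first $k$ points has probability at least $e^{-LN_k}$. Conditioning on it gives a tame sequence that is not tight. This proves (a). For (b), condition on slowly shrinking neighborhoods of $x$ along a suitable subsequence. Part (c) follows from \eqref{eq:entineq}.
\end{proof}

\section{Ergodic-Type Theorems for the Controlled System}\label{sec:ergodic}

\subsection{A priori bounds}
Write $\mathbf Y=(Y^1,\dots,Y^N)$. On $\T^{dN}$ define
\[
\mc H(\mathbf y)=\sum_iV(y_i)+\frac1{2N}\sum_{i,j}W(y_i,y_j),\qquad\Pi\propto e^{-\mc H},\qquad\dv_\Pi\Theta=e^{\mc H}\dv(e^{-\mc H}\Theta).
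\]
Then $\nabla_i\mc H=\nabla U_{\nu^N}(y_i)$. Under $P^0$, the process $\mathbf Y$ has generator $\epsilon^{-2}\dv_\Pi\nabla$ and is reversible for the probability measure $\Pi$. On $[0,\epsilon^2]$, its density with respect to the driftless process is
\[
\exp\Bigl(\tfrac12\mc H(\mathbf Y_0)-\tfrac12\mc H(\mathbf Y_{\epsilon^2})+\epsilon^{-2}\int_0^{\epsilon^2}\bigl(\tfrac12\Delta\mc H-\tfrac14|\nabla\mc H|^2\bigr)(\mathbf Y_t)\,dt\Bigr)\le e^{CN}.
\]
The heat kernel of $\T^{dN}$ at time one is at most $e^{CN}$, and $|\mc H|\le CN$. Hence, for every initial configuration,
\begin{equation}\label{eq:density}
P^0(\mathbf Y_t\in\cdot)\le e^{CN}\,\Pi\qquad\text{for all }t\ge\epsilon^2 .
\end{equation}

\begin{lemma}\label{lem:basic}
For every finite family $\mc T$ of $C^1$ vector fields on $\T^{dN}$ and all $\epsilon^2\le s\le t\le T$,
\[
\E^Q\max_{\Theta\in\mc T}\frac1{\epsilon^2}\int_s^t\bigl(\dv_\Pi\Theta-|\Theta|^2\bigr)(\mathbf Y_{t'})\,dt'\le CN(1+\|u\|_Q^2)+\log|\mc T| .
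\]
\end{lemma}
\begin{proof}
For smooth $f$,
\[
\int f^2(\dv_\Pi\Theta-|\Theta|^2)\,d\Pi=-\int(2f\,\Theta\cdot\nabla f+f^2|\Theta|^2)\,d\Pi\le\int|\nabla f|^2d\Pi .
\]
So the Feynman--Kac semigroup with potential $\epsilon^{-2}(\dv_\Pi\Theta-|\Theta|^2)$ is a contraction on $L^2(\Pi)$. By \eqref{eq:density}, the exponential of each term in the maximum has $P^0$-mean at most $e^{CN}$. Sum over $\mc T$ and apply \eqref{eq:entineq} and \eqref{eq:entropy}.
\end{proof}

\begin{proposition}\label{prop:apriori}
For all $\epsilon,T>0$ and all initial configurations, with $C$ depending only on $V$, $W$, $d$ and $m$,
\[
\E^Q\int_0^T\dist(\nu^N_t)^2\,dt\le C\Bigl(\epsilon^2\bigl(1+\|u\|_Q^2\bigr)+\frac TN\Bigr).
\]
\end{proposition}
\begin{proof}
Let $(f_k)_{k\in\mathbb Z^d}$ be the real trigonometric orthonormal basis of $H^{m+2}$, so that $\|f_k\|_{C^j}\le C(1+|k|)^{j-m-2}$. Put $\Psi_k=\langle\nu^N,L_{\nu^N}f_k\rangle$. Then $\sum_k\Psi_k^2=\|L^*_{\nu^N}\nu^N\|^2_{H^{-m-2}}$ and $|\nabla_i\Psi_k|\le CN^{-1}\|f_k\|_{C^3}$.

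Take $\Theta_i=\eta\sum_k\Psi_k\nabla f_k(y_i)$ with $\eta\in(0,1)$. Since $2m>d$, the series converges in $C^1$, and
\[
\dv_\Pi\Theta=\eta N\sum_k\Psi_k^2+\eta\sum_{i,k}\nabla_i\Psi_k\cdot\nabla f_k(y_i)\ge\eta N\sum_k\Psi_k^2-C,
\qquad|\Theta|^2\le C\eta^2N\sum_k\Psi_k^2 .
\]
For a small fixed $\eta$, Lemma \ref{lem:morse} gives $\dv_\Pi\Theta-|\Theta|^2\ge C^{-1}N\dist(\nu^N)^2-C$. Apply Lemma \ref{lem:basic} on $[\epsilon^2,T]$. The interval $[0,\epsilon^2]$ contributes at most $C\epsilon^2$.
\end{proof}

Let $[\omega]$ be the H\"older seminorm of exponent $1/3$ on $[0,T]$. Let $\iota$ be an independent uniform index in $\{1,\dots,N\}$.

\begin{lemma}\label{lem:holder}
For some $\eta>0$ we have $\E^{P^0}\exp(\eta\sum_i[X^i]^2)\le e^{CN}$. Consequently $X^\iota$ and $\mu^N$ are tight under every tame sequence.
\end{lemma}
\begin{proof}
Suppose first that $\mathbf Y_0$ has law $\Pi$. By reversibility, the time reversed system solves the same equation, driven by another $dN$-dimensional Brownian motion $\hat B$. Combining the two equations cancels the drift, as in \cite{LZ}:
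\[
X^i_t-X^i_0=2^{-1/2}\bigl(B^i_t+\hat B^i_{T-t}-\hat B^i_T\bigr).
\]
Fernique's theorem and Cauchy--Schwarz give the bound in this case. By \eqref{eq:density} it transfers to $P^0$ on $[\epsilon^2,T]$. On $[0,\epsilon^2]$ the drift contributes at most $C\epsilon^{-1}\epsilon^{4/3}$ to the seminorm. Finally, \eqref{eq:entineq} shows that $\E^{Q^N}[X^\iota]^2$ is bounded along a tame sequence, and tightness follows from A2).
\end{proof}

\subsection{Homogenization and averaging}
In this subsection $Q^N$ is tame, $\nu^N\to\alpha$ for a phase path $\alpha$, and $\E=\E^{Q^N}$. Since $\|\cdot\|$ is bounded on $\mc P(\T^d)$, we have $\E\int_0^T\|\nu^N_t-\alpha_t\|^2dt\to0$. Set
\[
A^i_t=\int_0^tG_{\alpha_s}(Y^i_s)u^i_s\,ds,\qquad M^i_t=\sqrt2\int_0^tG_{\alpha_s}(Y^i_s)\,dB^i_s .
\]

\begin{proposition}\label{prop:homog}
For every $t\in[0,T]$, $\ \E|X^\iota_t-X^\iota_0-A^\iota_t-M^\iota_t|\to0$.
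\end{proposition}
\begin{proof}
It suffices to treat one coordinate of the increment over an interval $[s,t]$ on which $\alpha=\rho$. Let $g$ be the corresponding row of $G_\rho$. By It\^o's formula for $X^i+\epsilon\Phi_\rho(Y^i)$, the error for particle $i$ is
\[
O(\epsilon)+\frac1\epsilon\int_s^tr_i(\mathbf Y_{t'})\,dt',\qquad r_i=\dv g(y_i)-\nabla U_{\nu^N}(y_i)\cdot g(y_i).
\]
At the price of another $O(\epsilon)$ we may assume $s\ge\epsilon^2$.

The function $r_i$ is $\dv_\Pi$ of the field whose only nonzero block is $g(y_i)$, in position $i$. Let
\[
U^i(y)=V(y)+\frac1N\sum_{j\ne i}W(y,y_j)+\frac1{2N}W(y,y),
\]
so that $\mc H-U^i(y_i)$ does not depend on $y_i$. Since $\dv(e^{-U_\rho}g)=0$, the field $(e^{U^i-U_\rho}g)(y_i)$ in position $i$ is annihilated by $\dv_\Pi$. Thus $r_i$ is also $\dv_\Pi$ of the field in position $i$ given by
\[
\Theta^i=\bigl((1-e^{U^i-U_\rho})g\bigr)(y_i),\qquad|\Theta^i|\le C\bigl(\|\nu^N-\rho\|+N^{-1}\bigr).
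\]
Apply Lemma \ref{lem:basic} to the $2^N$ fields $n\epsilon(\pm\Theta^1,\dots,\pm\Theta^N)$ and divide by $nN$. This gives
\[
\E\frac1N\sum_i\Bigl|\frac1\epsilon\int_s^tr_i\,dt'\Bigr|\le\frac Cn+Cn\,\E\int_s^t\bigl(\|\nu^N_{t'}-\rho\|^2+N^{-2}\bigr)dt' .
\]
Let $N\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{proposition}\label{prop:ergodic}
\begin{enumerate}[label=(\roman*)]
\item If $\alpha=\rho$ on $[s,t)$ and $\phi\in C^\infty(\T^{2d})$ has mean zero under $\rho\otimes\rho$, then
$N^{-2}\sum_{i,j}\E|\int_s^t\phi(Y^i_{t'},Y^j_{t'})\,dt'|\to0$.
\item For regular $f$, put $a_t=\frac1N\sum_if(t,X^i,Y^i_t,\mu^N)$ and $\hat f_t(\mu)=\iint f(t,\omega,y,\mu)\,\alpha_t(dy)\mu(d\omega)$. Then $\E\int_0^T|a_t-\hat f_t(\mu^N)|^2dt\to0$.
\item The moving average $\tilde a_t=\epsilon^{-1}\int_{(t-\epsilon)_+}^ta_s\,ds$ satisfies $\E\int_0^T|a_t-\tilde a_t|^2dt\to0$.
\end{enumerate}
\end{proposition}
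\begin{proof}
(i) Let $\chi$ be a smooth solution of the doubled Poisson equation $(L_\rho\otimes1+1\otimes L_\rho)\chi=\phi$. For $i\ne j$, It\^o's formula for $\epsilon^2\chi(Y^i,Y^j)$ bounds the expectation by
\[
C\epsilon\Bigl(1+\E\int_s^t(|u^i|+|u^j|)\,dt'\Bigr)+C\,\E\int_s^t\|\nu^N_{t'}-\rho\|\,dt' .
\]
The average of these bounds tends to zero, and the diagonal terms contribute $O(1/N)$.

(ii) By Lemma \ref{lem:holder} we may restrict $(\omega,\mu)$ to a compact set, with an arbitrarily small error. Take a fine partition of time and a smooth partition of unity in $y$. These approximate $f$ uniformly on the compact set, without increasing its supremum, by finite sums of terms $\mathbf 1_{[s,t)}\,g(\omega,\mu)\phi(y)$ with $\alpha=\rho$ on $[s,t)$. For one such term we may subtract $\langle\rho,\phi\rangle$ from $\phi$. Expanding the square then gives at most
\[
\|g\|_\infty^2\,N^{-2}\sum_{i,j}\E\Bigl|\int_s^t\phi(Y^i_{t'})\phi(Y^j_{t'})\,dt'\Bigr|,
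\]
which tends to zero by (i).

(iii) The map $\mu\mapsto\hat f(\mu)\in L^2(0,T)$ is continuous, so $\hat f(\mu^N)$ is bounded and tight in $L^2(0,T)$. The moving average operators are contractions that converge to the identity uniformly on compact subsets of $L^2(0,T)$. Now use (ii).
\end{proof}

\section{Tightness of the Controlled Pair}\label{sec:tight}

\subsection{The embedded chain}
In this subsection probabilities are under $P^b$, for a fixed admissible $b$. The radius $r$ is always so small that $\dist(\nu)=\|\nu-\rho\|$ on each ball $\Ball(\rho,r)$, $\rho\in\K$, and these balls are disjoint. Given $S\ge1$ and a finite stopping time $\tau$, put
\[
\tau^+=\inf\{t\ge\tau+S\epsilon^2:\dist(\nu^N_t)\le r\}.
\]

\begin{lemma}\label{lem:step}
For every $\delta>0$ there is $S\ge1$ with the following property. For every sufficiently small $r$ there are $r_1\in(0,r)$ and $C_1<\infty$ such that the statements below hold for large $N$, conditionally on $\F_\tau$ and uniformly in $\tau$ and the past.
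\begin{enumerate}[label=(\alph*)]
\item The mean of $\tau^+-\tau$ is at most $C_1\epsilon^2$.
\item If $\nu^N_\tau\in\Ball(\rho,r)$ with $\rho\in\K\cup\{\nu_{\rm in}\}$, then for $\rho'\in\K$ and any fixed $r'\in(0,r]$,
\[
e^{-N(\V(\rho,\rho')+\delta)}\le P^b\bigl(\nu^N_{\tau+S\epsilon^2}\in\Ball(\rho',r')\bigm|\F_\tau\bigr)\le P^b\bigl(\nu^N_{\tau^+}\in\Ball(\rho',r)\bigm|\F_\tau\bigr)\le e^{-N(\V(\rho,\rho')-\delta)} .
\]
\item If $\nu^N_\tau\in\Ball(\rho,r_1)$ with $\rho\in\K$, then $\nu^N$ stays in $\Ball(\rho,r)$ during $[\tau,\tau+S\epsilon^2]$ with probability at least $1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the uniform LDP of Appendix \ref{app} after time $\tau$. For each pair $\rho,\rho'$ choose a connecting path with action at most $\V(\rho,\rho')+\delta/2$. Extend these paths by constants to a common length $S$. For small $r$, \eqref{eq:shift} gives the lower bound in (b).

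By \eqref{eq:dissip}, a path with $\dist(\gamma_s)\ge r$ on $[S,S']$ has action at least $r^2(S'-S)/C-1$. So for large $S'$, the event $\tau^+>\tau+S'\epsilon^2$ has probability at most $e^{-N(1+\max\V)}$ from every configuration. Iteration gives (a).

A path on $[0,S']$ that starts in $\Ball(\rho,r)$ and lies in $\Ball(\rho',r)$ at some time $s$ has action at least $\V(\gamma_0,\rho')-\V(\gamma_s,\rho')$. By continuity of $\V$, this is at least $\V(\rho,\rho')-\delta/2$ for small $r$. These paths form a closed set, and the upper bound in (b) follows. Part (c) follows from the law of large numbers and the continuity of the McKean--Vlasov flow at the fixed point $\rho$.
\end{proof}

Under $\Pi$, the measure $\nu^N$ satisfies the LDP with rate function $F-\min F$, by the theorems of Sanov and Varadhan. Reversibility and part (b) with $b=0$ give
\[
\Pi(\nu^N\in\Ball(\rho,r))\,e^{-N(\V(\rho,\rho')+\delta)}\le\Pi(\nu^N\in\Ball(\rho',r))\,e^{-N(\V(\rho',\rho)-\delta)} .
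\]
Let $N\to\infty$, $r\to0$ and $\delta\to0$, using the lower semicontinuity of $F$. Exchanging $\rho$ and $\rho'$, we obtain
\begin{equation}\label{eq:balance}
F(\rho)+\V(\rho,\rho')=F(\rho')+\V(\rho',\rho),\qquad\rho,\rho'\in\K .
\end{equation}

The \emph{chain started at $\tau$} is defined by $\tau_0=\tau$ and $\tau_{j+1}=\tau_j^+$. Its state at step $j$ is the phase within distance $r$ of $\nu^N_{\tau_j}$. If $\tau=0$, its initial state is $*$. The chain need not be Markov, but all bounds below hold conditionally on the whole past. Part (c) has the following consequence.
\begin{equation}\label{eq:capture}
\parbox{0.85\textwidth}{If $\nu^N_{\tau'}\in\Ball(\rho,r_1)$ at a stopping time $\tau'\ge\tau$, then with conditional probability at least $1/2$ the chain visits $\rho$ during $(\tau',\tau'+S\epsilon^2]$.}
\end{equation}
We write $\asymp e^{-Nx}$ for a quantity between $e^{-N(x+C\delta)}$ and $e^{-N(x-C\delta)}$. If $\kappa>0$, fix $\bar h\in(0,\kappa)$ larger than every depth at which a deletion occurs in Definition \ref{def:reduce}.

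\begin{lemma}\label{lem:trace}
There is $\eta>0$ such that the following holds for small $\delta$ and large $N$.
\begin{enumerate}[label=(\roman*)]
\item After a visit to $\rho\in\K_\kappa\cup\{*\}$, the next visit to $\K_\kappa$ is at $\rho'\ne\rho$ with probability $\asymp e^{-NR_\kappa(\rho,\rho')}$.
\item If $\kappa>0$, the mean number of steps outside $\K_\kappa$ between a visit to $\K_\kappa$ and the next one is at most $e^{-\eta N}$.
\item If $\kappa>0$, the mean number of steps needed to reach $\K_\kappa$ from any state is at most $e^{N\bar h}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove these statements for every stage $(E,R)$ of Definition \ref{def:reduce}. At the first stage, (i) is Lemma \ref{lem:step}(b) and the other two are trivial.

The update \eqref{eq:update} preserves \eqref{eq:balance}, because $F(\rho)+R(\rho,\sigma)+R(\sigma,\rho')=F(\sigma)+R(\sigma,\rho)+R(\sigma,\rho')$ is symmetric in $\rho$ and $\rho'$. Let $\sigma$ be the next state to be deleted. We claim that
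\begin{equation}\label{eq:strict}
R(\rho,\sigma)>h(\sigma)\qquad\text{for all }\rho\in E\setminus\{\sigma\}.
\end{equation}
Indeed $R(\rho,\sigma)\ge h(\rho)\ge h(\sigma)$. In case of equality $\rho$ also minimizes $h$, so $F(\rho)<F(\sigma)$ by A5) and the choice of $\sigma$. Then \eqref{eq:balance} gives $R(\sigma,\rho)<h(\sigma)$, which is impossible. Taking $\rho$ with $R(\sigma,\rho)=h(\sigma)$ in \eqref{eq:strict} also gives $F(\rho)<F(\sigma)$, so the minimizer of $F$ is never deleted.

Watch the chain only at its visits to $E$, and let $\mc N$ be the length of a run of consecutive visits to $\sigma$. At each of them the probability of leaving is $\asymp e^{-Nh(\sigma)}$. Summing over the step at which the run ends gives $\E\mc N\asymp e^{Nh(\sigma)}$. The same summation shows that the run ends at $\rho'$ with probability $\asymp e^{-N(R(\sigma,\rho')-h(\sigma))}$. This proves (i) with the updated $R$.

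The deletion increases the mean in (ii) by at most $2e^{-N(R(\rho,\sigma)-h(\sigma)-C\delta)}$, which is exponentially small by \eqref{eq:strict}. It increases the mean in (iii) by at most $2e^{N(h(\sigma)+C\delta)}=o(e^{N\bar h})$. There are finitely many stages, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem:hit}
Let the chain start at time $\tau$ from $\rho\in\K_\kappa\cup\{*\}$, and let $\rho'\in\K_\kappa$. The conditional probability that the chain visits $\rho'$ before time $T+1$, or that $\nu^N$ meets $\Ball(\rho',r_1)$ during $[\tau,T]$, is at most $e^{-N(\V_\kappa(\rho,\rho')-C\delta)}$.
\end{lemma}
\begin{proof}
By \eqref{eq:capture} it suffices to treat the first event. Erase the loops from the sequence of visits to $\K_\kappa$. What remains is a sequence of distinct states $\sigma_0,\dots,\sigma_l=\rho'$ whose transitions occur at increasing steps. For given states and steps, Lemma \ref{lem:trace}(i) bounds the probability by $\prod_je^{-N(R_\kappa(\sigma_{j-1},\sigma_j)-C\delta)}$. If $\kappa<\infty$, there are at most $(T+1)\epsilon^{-2}=e^{N\kappa+o(N)}$ choices for each step. If $\kappa=\infty$, then $l=0$. When $\rho=*$ there is a further factor $e^{-N(R_\kappa(*,\sigma_0)-C\delta)}$, with no choice of step. A union bound finishes the proof.
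\end{proof}

\subsection{Tightness}
\begin{proposition}\label{prop:tight}
Under every tame sequence,
\begin{equation}\label{eq:deep}
\E^{Q^N}\int_0^T\min_{\rho\in\K_\kappa}\|\nu^N_t-\rho\|\,dt\to0 .
\end{equation}
Moreover $(\mu^N,\nu^N)$ is tight, and every limit in law of $\nu^N$ is almost surely a phase path with values in $\K_\kappa$.
\end{proposition}
\begin{proof}
For $\kappa=0$, \eqref{eq:deep} follows from Proposition \ref{prop:apriori}. For $\kappa>0$ we must also show that the time $\Sigma$ spent in the $r_1$-balls around deleted phases tends to zero.

Fix $\kappa'\in(\bar h,\kappa)$ and cut time into blocks of length $\ell=\epsilon^2e^{N\kappa'}$, which is exponentially small. Work under $P^0$ and start a chain at the beginning of a block. By Lemma \ref{lem:trace}, its mean number of steps outside $\K_\kappa$ within time $\ell+S\epsilon^2$ is at most $e^{N\bar h}+(e^{N\kappa'}+2)e^{-\eta N}$. By \eqref{eq:capture} and Fubini's theorem, the conditional mean of the contribution of the block to $\Sigma$ is at most $2S\epsilon^2$ times this number, which is $o(\ell)$. The Azuma--Hoeffding inequality gives $P^0(\Sigma>a)\le\exp(-a^2/(C\ell))$ for each $a>0$ and large $N$. Since $N\ell\to0$, \eqref{eq:entineq} gives $Q^N(\Sigma>a)\to0$. This proves \eqref{eq:deep}.

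Let $\hat\alpha_t$ be the element of $\K_\kappa$ whose $r_1$-ball was most recently met by $\nu^N$, with an arbitrary fixed value before the first meeting. By \eqref{eq:deep}, the distance between $\nu^N$ and $\hat\alpha$ in $\mc Y$ tends to zero in probability.

Every nonconstant cycle in $\K_\kappa$ has total $\V_\kappa$-cost at least some $c_0>0$. This follows from Lemma \ref{lem:V} if $\kappa=0$, and from A5) otherwise. Any $|\K|$ consecutive jumps of $\hat\alpha$ contain a cycle. Take $\delta$ small and apply Lemma \ref{lem:hit} at the successive jump times. The $P^0$-probability that $\hat\alpha$ has more than $n|\K|+1$ jumps is then at most $|\K|^{n|\K|+1}e^{-Nnc_0/2}$. By \eqref{eq:entineq}, the limit superior of its $Q^N$-probability is at most $C/n$. The $\K_\kappa$-valued step functions with a bounded number of jumps form a compact subset of $\mc Y$. Together with Lemma \ref{lem:holder}, this proves the remaining claims.
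\end{proof}

\section{Identification of the Limit}\label{sec:limit}

Call $\xi(t,\omega)=\sum_k\xi_k(\omega)\mathbf 1_{[s_k,s_{k+1})}(t)$ \emph{simple} if the sum is finite and each $\xi_k$ is a bounded continuous $\R^d$-valued function of $\omega|_{[0,s_k]}$. Simple processes are dense among the adapted processes in $L^2(dt\otimes\mu)$. Given $\alpha$ and an admissible $b$, the drift
\[
b^\xi=b+2G_{\alpha_t}(y)^\top\xi(t,\omega)
\]
is again admissible.

\begin{proposition}\label{prop:limit}
Let $Q^N$ be tame and $(\mu^N,\nu^N)\to(\mu,\alpha)$. Then $\mu\in\mc D_\alpha$. If $\beta$ is its drift, then for all admissible $b$ and simple $\xi$,
\begin{equation}\label{eq:split}
\frac14\|u-b\|^2_{Q^N}-\frac14\|u-b^\xi\|^2_{Q^N}\longrightarrow\E^\mu\int_0^T\bigl[\xi\cdot(\beta-\bar b)-\xi\cdot D_{\alpha_t}\xi\bigr]dt .
\end{equation}
\end{proposition}
\begin{proof}
By Proposition \ref{prop:tight}, $\alpha$ is a phase path. The quantity $\E\int_0^T|\dot A^\iota|^2dt$ is bounded, and the bracket of $M^\iota$ has a bounded derivative. So $(X^\iota,A^\iota,M^\iota)$ is tight. Let $(X,A,M)$ be a limit in law. Then $X$ has law $\mu$, $\E\int_0^T|\dot A|^2dt<\infty$, and $X=X_0+A+M$ by Proposition \ref{prop:homog}.

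Apply Proposition \ref{prop:ergodic}(i) to the entries of $G_\rho G_\rho^\top-D_\rho$. It shows that the bracket of $M^\iota$ at time $t$ converges in $L^1$ to $2\int_0^tD_{\alpha_s}ds$. All moments of $M^\iota$ are bounded, so $M$ is a martingale with this bracket in the filtration of $(X,A,M)$. Projecting onto the filtration of $X$ shows that $\mu\in\mc D_\alpha$, with $\beta_t=\E[\dot A_t\mid\F^X_t]$.

The left side of \eqref{eq:split} equals
\[
(u,G^\top\xi)_{Q^N}-(b,G^\top\xi)_{Q^N}-\|G^\top\xi\|_{Q^N}^2 .
\]
The first term is $\E\int_0^T\xi(t,X^\iota)\cdot dA^\iota_t$. By uniform integrability it tends to $\E\int_0^T\xi(t,X)\cdot dA_t=\E^\mu\int_0^T\xi\cdot\beta\,dt$, which does not depend on the subsequence. By Proposition \ref{prop:ergodic}(ii), the other two terms tend to $\E^\mu\int_0^T\xi\cdot\bar b\,dt$ and $\E^\mu\int_0^T\xi\cdot D_{\alpha_t}\xi\,dt$.
\end{proof}

\section{Laplace principle Lower Bound}\label{sec:lower}

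We first describe the motion along the unstable directions of a phase $\rho$. Let $\lambda_l$ be the positive eigenvalues of $\mc A_\rho$, and let $\psi_l$ be orthonormal eigenfunctions with $\langle\rho,\psi_l\rangle=0$. For the controlled system, put $v=u-b$ and
\[
a_l=\frac1N\sum_ib^i\cdot\nabla\psi_l(Y^i),\qquad w_l=\frac1N\sum_iv^i\cdot\nabla\psi_l(Y^i),\qquad z_l=\langle\nu^N,\psi_l\rangle+\frac{\epsilon\,\tilde a_l}{\lambda_l},
\]
where $\tilde a_l$ is the moving average from Proposition \ref{prop:ergodic}(iii). The last term accounts for the displacement of the equilibrium by $b$. For $q\in C^2(\R)$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\epsilon^2\,dq(z_l)=\Bigl[q'(z_l)(\lambda_lz_l+\epsilon w_l+e_l)+\frac1Nq''(z_l)\langle\nu^N,|\nabla\psi_l|^2\rangle\Bigr]dt+d(\text{martingale}),
\end{equation}
where $e_l$ is defined by $\lambda_lz_l+e_l=\langle\nu^N,L_{\nu^N}\psi_l\rangle+\epsilon a_l+\epsilon^3\lambda_l^{-1}\frac d{dt}\tilde a_l$. Since $|\frac d{dt}\tilde a_l|\le C/\epsilon$, Lemma \ref{lem:morse} and \eqref{eq:expand} give
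\begin{equation}\label{eq:errors}
|\lambda_lz_l+e_l|\le C\bigl(\dist(\nu^N)+\epsilon\bigr),\qquad|e_l|\le C\bigl(\|\nu^N-\rho\|^2+\epsilon|a_l-\tilde a_l|+\epsilon^2\bigr).
\end{equation}
On $\Ball(\rho,r)$ we also have
\begin{equation}\label{eq:gram}
\langle\nu^N,\nabla\psi_l\cdot\nabla\psi_{l'}\rangle=\delta_{ll'}+O(r).
\end{equation}

\begin{proposition}\label{prop:phaselower}
If $Q^N$ is tame and $\nu^N\to\alpha$, then $\liminf\frac14\|u-b\|^2_{Q^N}\ge J(\alpha)$ for every admissible $b$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:tight}, $\alpha$ is a phase path in $\K_\kappa$. Pass to a subsequence that realizes the limit inferior and along which $\nu^N_t\to\alpha_t$ in probability for almost every $t$. Enclose the times $t_0=0,t_1,\dots,t_p$ in short disjoint intervals $[s_k,s_k']$, with $s_0=0$ and with this convergence at all other endpoints. We bound the cost on these intervals and on the gaps between them separately. The result then follows by shrinking the intervals.

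\emph{Jumps.} Suppose $\nu^N_{s_k}\in\Ball(\rho_{k-1},r)$, where $\rho_{-1}$ is read as $\nu_{\rm in}$. By Lemma \ref{lem:hit}, the event $\nu^N_{s_k'}\in\Ball(\rho_k,r_1)$ has conditional $P^b$-probability at most $e^{-N(\V_\kappa(\rho_{k-1},\rho_k)-C\delta)}$. Both events have $Q^N$-probability tending to one. Apply \eqref{eq:entineq} to the conditional laws given $\F_{s_k}$ and let $\delta\to0$. The limiting cost on $[s_k,s_k']$ is at least $\V_\kappa(\rho_{k-1},\rho_k)$.

\emph{Gaps.} Let $\alpha=\rho$ on $[s,t]$. We may assume $\theta>0$, so that $N\epsilon^2$ is bounded. Then $N\,\E\int_0^T\dist(\nu^N)^2dt$ is bounded by Proposition \ref{prop:apriori}. Fix $l$, and put $Z=\sqrt Nz_l$ and $g(x)=n\tanh(x/n)$. Use \eqref{eq:ito} with $q(z)=\int_0^{\sqrt Nz}g$. The boundary terms are $O(n\epsilon^2\sqrt N)$ and tend to zero, so
\[
\E\int_s^t\Bigl[g(Z)\sqrt N(\lambda_lz_l+e_l+\epsilon w_l)+g'(Z)\langle\nu^N,|\nabla\psi_l|^2\rangle\Bigr]dt'\to0 .
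\]
By \eqref{eq:errors}, the integrand is bounded in $L^2(dt'\otimes Q^N)$ for fixed $n$. We may therefore restrict the integral to the set where $\nu^N\in\Ball(\rho,r)$, whose complement has vanishing measure. Write $\E_r$ for this restricted integral with respect to $dt'\otimes Q^N$.

On this set $\|\nu^N-\rho\|=\dist(\nu^N)$. Hence $\E_rZ^2\le C$, and $\E_r\sqrt N|e_l|\to0$ by \eqref{eq:errors} and Proposition \ref{prop:ergodic}(iii). Also $\langle\nu^N,|\nabla\psi_l|^2\rangle\to1$ in $L^1$. It follows that
\[
\E_r\bigl[\lambda_lZg(Z)+\epsilon\sqrt N\,w_l\,g(Z)+g'(Z)\bigr]\to0 .
\]
We have $Zg(Z)\ge g(Z)^2$ and $g'(Z)\ge1-Z^2/n^2$. Completing the square in $g(Z)$ gives
\[
\liminf\frac{N\epsilon^2}{4\lambda_l}\E_rw_l^2\ge t-s-\frac C{n^2}.
\]
Letting $n\to\infty$, we get $\liminf\frac14\E_rw_l^2\ge\theta\lambda_l(t-s)$, also when $\theta=\infty$. By \eqref{eq:gram} and Bessel's inequality, $\sum_lw_l^2\le(1+Cr)\frac1N\sum_i|v^i|^2$ on $\Ball(\rho,r)$. Sum over $l$ and let $r\to0$. The limiting cost on $[s,t]$ is at least $\theta\Lambda(\rho)(t-s)$.
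\end{proof}

\begin{proposition}\label{prop:lower}
If $Q^N$ is tame and $(\mu^N,\nu^N)\to(\mu,\alpha)$, then $\liminf\frac1N\Ent(Q^N|P^b)\ge I^b(\mu,\alpha)$ for every admissible $b$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:phaselower} to the drift $b^\xi$ and use \eqref{eq:split}:
\[
\liminf\frac14\|u-b\|^2_{Q^N}\ge J(\alpha)+\E^\mu\int_0^T\bigl[\xi\cdot(\beta-\bar b)-\xi\cdot D_{\alpha_t}\xi\bigr]dt .
\]
The supremum of the last term over simple $\xi$ is $\mc S^b_\alpha(\mu)$.
\end{proof}

\section{Laplace principle Upper Bound and Compactness of Level Sets}\label{sec:upper}

\begin{proposition}\label{prop:phaseupper}
Let $b$ be admissible and $J(\alpha)<\infty$. Then $\liminf\frac1N\log P^b(\nu^N\in O)\ge-J(\alpha)$ for every open set $O\ni\alpha$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:criterion}(c) it suffices to construct $Q^N$ under which $\nu^N\to\alpha$, with limiting cost at most $J(\alpha)+C(\delta+r)$. Here $\delta$, $S$ and $r$ are as in Lemma \ref{lem:step}.

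\emph{The case $\kappa=0$.} To hold the system near $\rho=\rho_k$ we use the feedback
\begin{equation}\label{eq:feedback}
v^i=-\frac2\epsilon\sum_l\lambda_lz_l\nabla\psi_l(Y^i).
\end{equation}
Up to a bounded adapted drift, this replaces $W$ by $W+2\sum_l\lambda_l\psi_l\otimes\psi_l$. The measure $\rho$ is still a phase for the new interaction. By \eqref{eq:expand}, the eigenvalues $\lambda_l$ change sign and the others are unchanged. Lemma \ref{lem:stable} thus gives $r'<r$ such that, starting in $\Ball(\rho,r')$, the system with feedback stays in $\Ball(\rho,r)$ until time $T$ with probability tending to one.

Define $Q^N$ successively for $k=0,\dots,p$. On $[t_k,t_k+S\epsilon^2]$, condition $P^b(\cdot\mid\F_{t_k})$ on ending in $\Ball(\rho_k,r')$. From then until $t_{k+1}$, apply \eqref{eq:feedback}. If $\nu^N$ leaves $\Ball(\rho_k,r)$ during a feedback period, follow $P^b$ for all the remaining time. Such an exit has vanishing probability. By Lemma \ref{lem:step}(b) and \eqref{eq:gram},
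\begin{equation}\label{eq:totalcost}
\frac1N\Ent(Q^N|P^b)\le\sum_{k=0}^p\bigl(\V(\rho_{k-1},\rho_k)+\delta\bigr)+(1+Cr)K_N,
\qquad K_N=\frac1{\epsilon^2}\E\int\sum_l\lambda_l^2z_l^2\,dt .
\end{equation}
Here and below, integrals without limits are over the feedback periods. If $\theta=\infty$, every $\rho_k$ is stable and $K_N=0$.

Let $\theta<\infty$. By \eqref{eq:gram}, $\epsilon w_l=-2\lambda_lz_l+O(r|z|)$. Use \eqref{eq:ito} with $q(z)=\lambda_lz^2/2$, and sum over $l$ and over the periods. Since $|z|\le Cr$ at the start of each period,
\begin{equation}\label{eq:K}
(1-Cr)K_N\le Cr^2+\frac{1+Cr}{N\epsilon^2}\int_0^T\Lambda(\alpha_t)\,dt+C\sqrt{K_N\mc E_N},
\qquad\mc E_N=\frac1{\epsilon^2}\E\int|e|^2dt .
\end{equation}
By \eqref{eq:totalcost}, $\|u\|_{Q^N}^2\le C(1+K_N)$. So \eqref{eq:errors} and Proposition \ref{prop:apriori} give
\begin{equation}\label{eq:E}
\mc E_N\le Cr^2(1+K_N)+C\,\E\int|a-\tilde a|^2dt+C\epsilon^2 .
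\end{equation}
Each $K_N$ is finite and $a$ is bounded. For small $r$, \eqref{eq:K} and \eqref{eq:E} therefore imply $K_N\le C$.

Thus $Q^N$ is tame for every value of $\theta$. With probability tending to one, $\|\nu^N_t-\alpha_t\|=\dist(\nu^N_t)$ outside the $p+1$ conditioning windows. Hence $\nu^N\to\alpha$ by Proposition \ref{prop:apriori}. For $\theta<\infty$, Proposition \ref{prop:ergodic}(iii) now gives $\limsup\mc E_N\le Cr^2$. Then \eqref{eq:K} gives $\limsup K_N\le\theta\int_0^T\Lambda(\alpha_t)dt+Cr$, as required.

\emph{The case $\kappa>0$.} Let $\kappa'=\kappa-\delta$ if $\kappa<\infty$ and $\kappa'=\bar h+1$ otherwise, with $\delta$ so small that $\kappa'>\bar h$. Put $n_N=\lceil e^{N\kappa'}\rceil$, and consider the chain started at time zero under $P^b$.

From any stopping time, the time needed for $n_N$ further visits to $\K_\kappa$ has conditional mean $O(\epsilon^2e^{N\kappa'})$, by Lemmas \ref{lem:step}(a) and \ref{lem:trace}. This is at most $e^{-\eta'N}$ for some $\eta'>0$. Iterating Markov's inequality shows that
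\begin{equation}\label{eq:duration}
\text{this time exceeds $1/N$ with probability at most }2^{-\lfloor e^{\eta'N}/(2N)\rfloor}.
\end{equation}

Suppose the chain is at $\sigma\in\K_\kappa$, and let $\sigma'$ be another element of $\K_\kappa$. Then $\kappa<\infty$. By A5) and Lemma \ref{lem:trace}(i), the next $n_N$ visits to $\K_\kappa$ are all at $\sigma$ with probability at least $1/2$, if $\delta$ is small. So the first change occurs within $n_N$ visits and leads to $\sigma'$ with probability at least $\frac12n_Ne^{-N(R_\kappa(\sigma,\sigma')+C\delta)}$. By \eqref{eq:duration}, the move from $\sigma$ to $\sigma'$ is completed within time $1/N$ with probability at least $e^{-N(R_\kappa(\sigma,\sigma')-\kappa+C\delta)}$. Similarly, the first move, from $*$ to $\sigma$, is completed within time $1/N$ with probability at least $e^{-N(R_\kappa(*,\sigma)+C\delta)}$.

Let $\Omega_N$ be the event that the following happens for each $k=0,\dots,p$.
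\begin{itemize}
\item The chain moves from $\rho_{k-1}$ to $\rho_k$ along a sequence that is optimal for $\V_\kappa$, each move taking time at most $1/N$. This begins at time zero if $k=0$. If $k\ge1$ it begins at the first visit to $\K_\kappa$ after $t_k$, which occurs before $t_k+1/N$.
\item From its arrival at $\rho_k$ until the next such transition begins, or until $T$ if $k=p$, the chain visits no other element of $\K_\kappa$, and $\nu^N$ avoids their $r_1$-balls.
\end{itemize}
The second requirement has conditional probability tending to one, by Lemma \ref{lem:hit} and A5). Therefore $P^b(\Omega_N)\ge e^{-N(J(\alpha)+C\delta)}$. The laws $Q^N=P^b(\cdot\mid\Omega_N)$ have the required cost, and $\nu^N\to\alpha$ under them by \eqref{eq:deep}.
\end{proof}

\begin{proposition}\label{prop:upper}
If $I(\mu,\alpha)<\infty$ and $O\ni(\mu,\alpha)$ is open, then
\[
\liminf\frac1N\log P^c\bigl((\mu^N,\nu^N)\in O\bigr)\ge-I(\mu,\alpha).
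\]
\end{proposition}
\begin{proof}
Freeze the measure argument by setting $b(t,\omega,y)=c(\omega_t,y,\mu_t)$. For adapted $\xi$ with $\int_0^T|\xi|^2dt$ bounded, let $\mu^\xi$ be the element of $\mc D_\alpha$ with drift $\bar b+2D_\alpha\xi$. It exists and is unique by Girsanov's theorem. Put
\[
\mc C(\xi)=\E^{\mu^\xi}\int_0^T\xi\cdot D_{\alpha_t}\xi\,dt .
\]

\emph{Step 1: there are simple $\xi_n$ with $\mu^{\xi_n}\to\mu$ in total variation and $\limsup\mc C(\xi_n)\le\mc S_\alpha(\mu)$.} Start from $\xi=\frac12D_\alpha^{-1}(\beta-\bar b)$, and switch it off when $\int_0^t|\xi|^2ds$ reaches a large level. The resulting law agrees with $\mu$ up to that time. So it is close to $\mu$ in total variation, and its cost is at most $\mc S_\alpha(\mu)$.

Next truncate this process to make it bounded, and then approximate it in $L^2$ by uniformly bounded simple processes. In both steps the laws converge in total variation, by Pinsker's inequality and the identity
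\[
\Ent(\mu^\xi|\mu^{\xi'})=\E^{\mu^\xi}\int_0^T(\xi-\xi')\cdot D_{\alpha_t}(\xi-\xi')\,dt .
\]
The costs converge too, because within each step $\int_0^T|\xi'|^2dt$ is uniformly bounded.

\emph{Step 2: construction of $Q^N$ for a simple $\xi$.} The functional $\mc S^{b^\xi}_\alpha$ vanishes only at $\mu^\xi$. By Lemma \ref{lem:criterion} and Propositions \ref{prop:tight} and \ref{prop:lower}, under $P^{b^\xi}$ the pair is exponentially tight and satisfies the local upper bound with $I^{b^\xi}$.

Let $O_1\ni\mu^\xi$ be open. Choose a compact set $\mc Z\subset\mc P(\mc X)$ with $\limsup\frac1N\log P^{b^\xi}(\mu^N\notin\mc Z)<-J(\alpha)$. Covering $(\mc Z\setminus O_1)\times\{\alpha\}$ by finitely many product neighborhoods, we find that for all sufficiently small open $O_2\ni\alpha$,
\[
\limsup\frac1N\log P^{b^\xi}(\mu^N\notin O_1,\ \nu^N\in O_2)<-J(\alpha).
\]
Proposition \ref{prop:phaseupper}, applied to $b^\xi$, then gives
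\[
\liminf\frac1N\log P^{b^\xi}(\mu^N\in O_1,\ \nu^N\in O_2)\ge-J(\alpha).
\]
Condition $P^{b^\xi}$ on slowly shrinking neighborhoods. This gives a tame sequence $Q^N$ with $(\mu^N,\nu^N)\to(\mu^\xi,\alpha)$ and $\limsup\frac14\|u-b^\xi\|_{Q^N}^2\le J(\alpha)$.

\emph{Step 3: the cost relative to $P^c$.} By \eqref{eq:split}, $\limsup\frac14\|u-b\|^2_{Q^N}\le J(\alpha)+\mc C(\xi)$. By Proposition \ref{prop:ergodic}(ii),
\[
\|c-b\|_{Q^N}^2\to\E^{\mu^\xi}\int_0^T\!\!\int|c(\omega_t,y,\mu^\xi_t)-c(\omega_t,y,\mu_t)|^2\,\alpha_t(dy)\,dt .
\]
For $\xi=\xi_n$, the right side tends to zero as $n\to\infty$, by Step 1 and dominated convergence. Also $(\mu^{\xi_n},\alpha)\in O$ for large $n$. The claim follows from the triangle inequality for $\|\cdot\|_{Q^N}$, \eqref{eq:entropy} and Lemma \ref{lem:criterion}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:criterion}(b) and Propositions \ref{prop:lower} and \ref{prop:upper} show that for every $x$,
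\[
-I(x)=\inf_{O\ni x}\liminf\frac1N\log P^c\bigl((\mu^N,\nu^N)\in O\bigr)=\inf_{O\ni x}\limsup\frac1N\log P^c\bigl((\mu^N,\nu^N)\in O\bigr).
\]
Hence $I$ is lower semicontinuous and the weak LDP holds \cite[Theorem 4.1.11]{DZ}. Exponential tightness follows from Proposition \ref{prop:tight} and Lemma \ref{lem:criterion}(a). It yields the full LDP and the compactness of the level sets \cite[Lemma 1.2.18]{DZ}.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

When the fast dynamics has several phases, a rare event for the slow particles can be produced by changing the phase as well as by pushing the particles. Both mechanisms have a cost of order $N$, and Theorem \ref{thm:main} shows that the costs add. Which phases are available, and at what price, depends on how $\epsilon$ compares with $N$.

Several cases are not covered. Assumption A3) excludes bifurcation points. It also excludes continuous families of phases, such as those of the Kuramoto model without an external field, where the position of the ordered cluster would be an additional variable. For exponentially small $\epsilon$, the ties excluded by A5) should require prefactor asymptotics. Finally, our fast drift is a gradient that does not depend on the slow variables, and the noise is additive, so in these respects the models of \cite{BS1,BS2} are more general. It would be interesting to let the slow empirical measure drive the fast system through a bifurcation.

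\appendix
\section{The Fast System on Bounded Time Intervals}\label{app}

We use the following form of \cite[Theorem 5.1]{DG} and \cite[Theorem 3.1]{BDF}, obtained by lifting to $\R^d$ and contracting. It does not require A3).

\emph{Fix $S<\infty$. If the initial configurations are deterministic and $\nu^N_0\to\nu$, then under $P^0$ the path $(\nu^N_{\epsilon^2s})_{s\le S}$ satisfies the LDP on $C([0,S];\mc P(\T^d))$ with speed $N$. The rate function is good, equals $\mc I_S$ on paths starting at $\nu$, and is infinite otherwise.}

The rate function vanishes only on the McKean--Vlasov solution. The statement remains true if a bounded adapted drift is added to \eqref{eq:system}. Indeed, on an interval of length $S\epsilon^2$ every moment of the Girsanov density and of its inverse is $e^{O(N\epsilon^2)}=e^{o(N)}$. Since $\mc P(\T^d)$ is compact, passing to convergent sequences of initial conditions makes the upper and lower bounds uniform over closed sets of initial measures, and over drifts with a common bound.

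\begin{lemma}\label{lem:V}
For $\rho\in\K$, the function $\V(\cdot,\rho)$ is finite and continuous, vanishes at $\rho$, and satisfies $\V(\gamma_0,\rho)\le\mc I_S(\gamma)+\V(\gamma_S,\rho)$. With $C$ independent of $S$,
\begin{equation}\label{eq:dissip}
\int_0^S\dist(\gamma_s)^2\,ds\le C\bigl(1+\mc I_S(\gamma)\bigr).
\end{equation}
Moreover, $\V(\rho,\rho')+\V(\rho',\rho)>0$ for distinct phases $\rho$ and $\rho'$.
\end{lemma}
\begin{proof}
The triangle inequality follows by gluing solutions of \eqref{eq:fastcontrol}.

Let $S\ge1$, let $Y$ solve \eqref{eq:fastcontrol}, and let $\nu\in\mc P(\T^d)$. After enlarging $\F_0$, choose an $\F_0$-measurable vector $\Xi$ such that $Y_0+\Xi$ has law $\nu$ and $\E|\Xi|^2=\mathbb W_2(\nu,\gamma_0)^2$, where $\mathbb W_2$ is the Wasserstein distance. The process $Y_s+(1-s)_+\Xi$ solves \eqref{eq:fastcontrol} for its own flow of laws. Since $\nabla U$ is Lipschitz, its control differs from $v$ only on $[0,1]$, and by at most $C\,\mathbb W_2(\nu,\gamma_0)$ in $L^2$. Hence
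\begin{equation}\label{eq:shift}
\inf\{\mc I_S(\gamma')^{1/2}:\gamma_0'=\nu,\ \gamma_S'=\gamma_S\}\le\mc I_S(\gamma)^{1/2}+C\,\mathbb W_2(\nu,\gamma_0).
\end{equation}
The constant path at $\rho$ has zero action. So $\V(\cdot,\rho)^{1/2}$ vanishes at $\rho$ and is Lipschitz for $\mathbb W_2$.

For \eqref{eq:dissip}, take $\epsilon=1$, $T=S$ and $\nu^N_0\to\gamma_0$, and condition $P^0$ on a thin tube around $\gamma$. By the LDP lower bound and \eqref{eq:entropy}, $\limsup\|u\|_Q^2\le4\mc I_S(\gamma)$. Apply Proposition \ref{prop:apriori}, let $N\to\infty$, and shrink the tube.

Suppose finally that $\V(\rho,\rho')=\V(\rho',\rho)=0$. Then there are paths of action at most one that make arbitrarily many round trips between $\rho$ and $\rho'$. By \eqref{eq:fastcontrol}, these paths satisfy $\mathbb W_2(\gamma_s,\gamma_{s'})\le C|s-s'|^{1/2}$ for $|s-s'|\le1$. Each trip reaches a fixed positive distance from the finite set $\K$, so it adds a fixed positive amount to the left side of \eqref{eq:dissip}. This is a contradiction.
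\end{proof}

\begin{lemma}\label{lem:stable}
Assume A1), and let $\rho$ be a phase at which all eigenvalues of $\mc A_\rho$ are negative. Then $\rho$ is locally exponentially stable in $\|\cdot\|$ for the fast McKean--Vlasov equation.

If moreover $\kappa=0$, then for every $r>0$ there is $r'>0$ with the following property. Started in $\Ball(\rho,r')$, with a bounded adapted drift in place of $c$, the process $\nu^N$ stays in $\Ball(\rho,r)$ for time $T$ with probability tending to one. The convergence is uniform over starting configurations and over drifts with a common bound.
\end{lemma}
\begin{proof}
By \eqref{eq:expand}, the equation for $\nu-\rho$ is a semilinear heat equation with linearization $\mc A_\rho^*$. Its quadratic term is bounded from $H^{-m}$ to $H^{-m-1}$. The principle of linearized stability \cite[Theorem 5.1.1]{Hen}, applied in the mean zero subspaces, gives $\|\gamma_s-\rho\|\le Ce^{-s/C}\|\gamma_0-\rho\|$ for $\gamma_0$ near $\rho$.

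Choose $r'$ and $S'$ so that every solution starting in $\Ball(\rho,r')$ stays in $\Ball(\rho,r/2)$ and lies in $\Ball(\rho,r'/2)$ at time $S'$. By the uniform LDP there is $\eta>0$ such that, with probability at least $1-e^{-\eta N}$, the process $\nu^N$ stays in $\Ball(\rho,r)$ for time $S'\epsilon^2$ and ends in $\Ball(\rho,r')$. Since $\kappa=0$, the interval $[0,T]$ is covered by $e^{o(N)}$ such periods, and a union bound applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBCCM} J. Barr\'e, C. Bernardin, R. Ch\'etrite, Y. Chopra and M. Mariani, \emph{Gamma convergence approach for the large deviations of the density in systems of interacting diffusion processes}, arXiv:1910.04026.
\bibitem{BGL} L. Bertini, D. Gabrielli and C. Landim, \emph{Large deviations for diffusions: Donsker--Varadhan meet Freidlin--Wentzell}, arXiv:2211.02593.
\bibitem{BS1} Z. W. Bezemek and K. Spiliopoulos, \emph{Large deviations for interacting multiscale particle systems}, Stochastic Process. Appl. 155 (2023), 27--108.
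\bibitem{BS2} Z. W. Bezemek and K. Spiliopoulos, \emph{Moderate deviations for fully coupled multiscale weakly interacting particle systems}, arXiv:2202.08403.
\bibitem{BDF} A. Budhiraja, P. Dupuis and M. Fischer, \emph{Large deviation properties of weakly interacting processes via weak convergence methods}, Ann. Probab. 40 (2012), 74--102.
\bibitem{BuS} A. Budhiraja and J. Sullivan, \emph{Long-time large deviation asymptotics for mean-field granular media equations}, arXiv:2610.09038.
\bibitem{BW} A. Budhiraja and R. Wu, \emph{Moderate deviation principles for weakly interacting particle systems}, Probab. Theory Related Fields 168 (2017).
\bibitem{Daw} D. A. Dawson, \emph{Critical dynamics and fluctuations for a mean-field model of cooperative behavior}, J. Stat. Phys. 31 (1983), 29--85.
\bibitem{DG} D. A. Dawson and J. G\"artner, \emph{Large deviations from the McKean--Vlasov limit for weakly interacting diffusions}, Stochastics 20 (1987), 247--308.
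\bibitem{DG2} D. A. Dawson and J. G\"artner, \emph{Large deviations, free energy functional and quasi-potential for a mean field model of interacting diffusions}, Mem. Amer. Math. Soc. 78 (1989), no. 398.
\bibitem{DGP} M. G. Delgadino, R. S. Gvalani and G. A. Pavliotis, \emph{On the diffusive-mean field limit for weakly interacting diffusions exhibiting phase transitions}, Arch. Ration. Mech. Anal. 241 (2021), 91--148.
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{DM} G. Di Ges\`u and M. Mariani, \emph{Full metastable asymptotic of the Fisher information}, SIAM J. Math. Anal. 49 (2017).
\bibitem{DE} P. Dupuis and R. S. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}, Wiley, 1997.
\bibitem{DS} P. Dupuis and K. Spiliopoulos, \emph{Large deviations for multiscale diffusions via weak convergence methods}, Stochastic Process. Appl. 122 (2012).
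\bibitem{FK} J. Feng and T. G. Kurtz, \emph{Large Deviations for Stochastic Processes}, Amer. Math. Soc., 2006.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.
\bibitem{GP} S. N. Gomes and G. A. Pavliotis, \emph{Mean field limits for interacting diffusions in a two-scale potential}, J. Nonlinear Sci. 28 (2018).
\bibitem{Hen} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{HLY} W. Hong, W. Liu and S. Yang, \emph{Large deviations for slow-fast mean-field diffusions}, arXiv:2501.11874.
\bibitem{Kif} Y. Kifer, \emph{On the principal eigenvalue in a singular perturbation problem with hyperbolic limit points and circles}, J. Differential Equations 37 (1980).
\bibitem{KL} C. Kipnis and C. Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.
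\bibitem{Leo} C. L\'eonard, \emph{Girsanov theory under a finite entropy condition}, S\'eminaire de Probabilit\'es XLIV, Springer, 2012.
\bibitem{LX} Y. Li and L. Xie, \emph{Functional law of large numbers and central limit theorem for slow-fast McKean--Vlasov equations}, arXiv:2207.05949.
\bibitem{LZ} T. J. Lyons and W. Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque 157--158 (1988).
\bibitem{Mar} M. Mariani, \emph{A $\Gamma$-convergence approach to large deviations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 18 (2018).
\bibitem{Sco} E. Scoppola, \emph{Renormalization group for Markov chains and application to metastability}, J. Stat. Phys. 73 (1993).
\bibitem{Tre} D. Trevisan, \emph{Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients}, Electron. J. Probab. 21 (2016).
\bibitem{YS} S. Yasodharan and R. Sundaresan, \emph{Large deviations of mean-field interacting particle systems in a fast varying environment}, Ann. Appl. Probab. 32 (2022).
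\end{thebibliography}

\end{document}
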